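\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eval}[1]{\mathsf{Eval}_{#1}}
\newcommand{\rc}[1]{r_{\!\angle}(#1)}

\title{Large Corner-Free Sets from Chained Hamming Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christandl, Fawzi, Ta and Zuiddam (ITCS 2022) constructed corner-free sets of size $39^{n/3}/\poly(n)$ in $\FF_2^n\times\FF_2^n$ and of size $7^n/\poly(n)$ in $\FF_3^n\times\FF_3^n$. These give number on the forehead protocols for the Eval problem that cost $0.24n+\bigO(\log n)$ and $0.37n+\bigO(\log n)$ bits. Their proof amplifies finite certificates found by integer programming.

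We give short direct proofs that need no certificate and no computer. Over $\FF_2$ we split the coordinates into blocks, confine each block to a Hamming sphere, and let each block select the centre of the next sphere. This yields the slightly stronger bounds $\Omega(3.41^n)$ and $0.23n+\bigO(\log n)$. Over $\FF_3$ we observe that the bound $7^n/\poly(n)$ follows in a few lines from Green's construction of corner-free sets in the integers.
\end{abstract}

\section{Introduction}

The subject of this paper is the construction of large corner-free sets over $\FF_2$ and $\FF_3$. We reprove the main result of Christandl, Fawzi, Ta and Zuiddam~\cite{CFTZ} by elementary means. That result has three forms, and we first recall the setting of each. Throughout, $G$ is a fixed nontrivial finite abelian group and logarithms are to base~$2$.

\subsubsection*{NOF complexity of the Eval problem}
In the number on the forehead (NOF) model of Chandra, Furst and Lipton~\cite{CFL}, there are three inputs $x_1,x_2,x_3$, and player $i$ sees the two inputs other than $x_i$. The players communicate by broadcasting bits. In the problem $\eval{G^n}$ the inputs lie in $G^n$ and the task is to decide whether $x_1+x_2+x_3=0$. We write $\D_3(\eval{G^n})$ for the least worst-case cost of a deterministic protocol.

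\subsubsection*{Corner problem}
A \emph{corner} in $G^n\times G^n$ is a triple
\[
(x,y),\quad (x+\lambda,y),\quad (x,y+\lambda)\qquad\text{with }\lambda\neq0.
\]
A set is \emph{corner-free} if it contains no corner, and $\rc{G^n}$ is the largest size of a corner-free subset of $G^n\times G^n$. Denser corner-free sets give cheaper protocols for Eval (Lemma~\ref{lem:protocol}).

\subsubsection*{Shannon capacity}
Let $H_{\cor,G}$ be the directed hypergraph on $G\times G$ whose edges are the corners. Its $n$th strong power is $H_{\cor,G^n}$, so its Shannon capacity is
\begin{equation}\label{eq:capacity}
\Theta(H_{\cor,G})=\lim_{n\to\infty}\rc{G^n}^{1/n}.
\end{equation}
The limit exists by Fekete's lemma, because a product of corner-free sets is corner-free.

\subsection{Lower bounds for the corner problem}

Let $h(a)=-a\log a-(1-a)\log(1-a)$ be the binary entropy function.

\begin{theorem}\label{th:F2}
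Fix $a\in(0,1/2)$ with $a+h(a)>1$, for example $a=0.23$. Then
\begin{itemize}
\item $\D_3(\eval{\FF_2^n})\le an+\bigO(\log n)$,
\item $\rc{\FF_2^n}=\Omega(2^{(2-a)n})$,
\item $\Theta(H_{\cor,\FF_2})\ge 2^{2-a}$.
\end{itemize}
\end{theorem}

The value $a=0.23$ is allowed because $h(0.23)=0.778\ldots>0.77$. Since $0.23<0.24$ and
\[
2^{1.77}=3.410\ldots>3.391\ldots=\sqrt[3]{39},
\]
this implies all three statements of \cite[Theorem~3]{CFTZ}. Letting $a$ decrease to the root $\gamma=0.227\ldots$ of $\gamma+h(\gamma)=1$ gives $\Theta(H_{\cor,\FF_2})\ge 2^{2-\gamma}=3.417\ldots$

The second result is \cite[Theorem~4]{CFTZ}, with an explicit polynomial factor.

\begin{theorem}\label{th:F3}
Over $\FF_3$,
\begin{itemize}
\item $\D_3(\eval{\FF_3^n})\le 0.37n+\bigO(\log n)$,
\item $\rc{\FF_3^n}\ge 7^n/(4n+1)$,
\item $\Theta(H_{\cor,\FF_3})\ge7$.
\end{itemize}
\end{theorem}

\subsubsection*{Earlier proofs}
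Before~\cite{CFTZ}, the best bounds over $\FF_2$ were $0.5n+\bigO(\log n)$ for Eval~\cite{ACFN} and $\sqrt8$ for the capacity~\cite{LPS}. The proof in~\cite{CFTZ} has two parts. A general theorem turns a finite certificate, called a combinatorial degeneration, into a capacity bound. The certificates then come from integer programming. The one for $\sqrt[3]{39}$ is a table of $192$ integers that has to be checked against $512$ linear conditions, and the authors leave a structural explanation of their bounds as an open question.

Romera-Paredes et al.~\cite[Supplementary Section~B.2]{FunSearch} later found larger certificates by program search, reaching about $3.421$ over $\FF_2$ and $7.28$ over $\FF_3$. Those values exceed ours, so we claim a simpler proof and no new record. Hametner and Solymosi~\cite{HS} recently adapted the certificate method to solution-free sets of linear equations. Our proofs bypass the method: we neither use nor reconstruct the certificates of~\cite{CFTZ}.

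\subsubsection*{The idea over $\FF_2$}
Consider the pairs $(x,y)\in\FF_2^m\times\FF_2^m$ in which $y$ has Hamming weight $k$ and $x$ vanishes on the support of $y$. They form a corner-free set. Indeed, if $(x,y)$ and $(x+\lambda,y)$ are such pairs and $\lambda\ne0$, then $\lambda$ vanishes on the support of $y$, so $y+\lambda$ has weight greater than $k$. For $k\approx m/3$ this is the capacity bound $3$, obtained in~\cite{CFTZ} from an acyclic set.

Now take $k\approx\gamma m$, so that $\binom mk\approx2^{m-k}$. The set then loses a factor of about $2^k$ twice: once by confining $y$ to a sphere, and once by freezing $k$ bits of $x$. We recover one of these factors. There is room in $\FF_2^m$ for about $2^k$ largely disjoint spheres. So we use many blocks, and instead of freezing the $k$ bits we let them choose the sphere for the next block. Since $y$ reveals which spheres were chosen, the $k$ bits are still determined by $y$, and this is all that the argument needs from them.

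\subsubsection*{Origin of the ingredients}
Excluding patterns by fixing digit counts or a norm goes back to Salem and Spencer~\cite{SS} and Behrend~\cite{Behrend}. Letting one block select the codeword for the next is the idea of block Markov coding~\cite{CEG}. The closest instance known to us is the strategy of Gossner, Hern\'andez and Neyman~\cite{GHN} for online matching pennies. The constant $\gamma$ also occurs in the work of Rivest and Shamir on write-once memories~\cite{RS}. We use no result from these papers, and we are not aware of an earlier use of such chaining for corners. The construction over $\FF_3$ is Green's~\cite{Green}, which builds on work of Linial and Shraibman~\cite{LS}. We only read it modulo~$3$.

\section{Lower bounds from spheres}

We first recall how corner-free sets give protocols. We then prove Theorem~\ref{th:F3} with a single Euclidean sphere, and Theorem~\ref{th:F2} with a chain of Hamming spheres.

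\subsection{Corner problem and number on the forehead communication}

The following reduction is standard~\cite{CFL,LPS}. We include its proof for completeness.

\begin{lemma}\label{lem:protocol}
$\D_3(\eval{G^n})\le\log\bigl(|G|^{2n}/\rc{G^n}\bigr)+\bigO(\log n)$.
\end{lemma}

\begin{proof}
Let $S$ be a largest corner-free set and let $\delta=|S|/|G|^{2n}$. Take $M=\lceil\delta^{-1}\ln(2|G|^{2n})\rceil$ independent uniformly random translates of $S$. The expected number of points that they miss is $|G|^{2n}(1-\delta)^M\le1/2$. Hence some $M$ translates cover $G^n\times G^n$, and the players fix these in advance.

Put $\lambda=-(x_1+x_2+x_3)$. Player 3 names a translate $S'$ that contains $(x_1,x_2)$. Player~1 knows the point $(x_1+\lambda,x_2)=(-x_2-x_3,x_2)$, and player~2 knows the point $(x_1,x_2+\lambda)=(x_1,-x_1-x_3)$. Each of them announces whether that point lies in $S'$. Since $S'$ is corner-free, both say yes if and only if $\lambda=0$. The cost is $\lceil\log M\rceil+2$ bits.
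\end{proof}

\subsection{One sphere: corners over \texorpdfstring{$\FF_3$}{F3}}

\begin{proof}[Proof of Theorem~\ref{th:F3}]
Represent $\FF_3$ by $B=\{-1,0,1\}\subseteq\Z$ and compute in the integers. Seven pairs in $B\times B$ have their sum in $B$. So there are $7^n$ pairs $(x,y)\in B^n\times B^n$ with $x+y\in B^n$. On these pairs $\|x-y\|_2^2$ takes values in $\{0,\dots,4n\}$, so it is constant on a set $S$ of at least $7^n/(4n+1)$ of them.

Suppose that $(x,y),(x',y),(x,y')\in S$ and $x'-x\equiv y'-y\pmod3$. Then $x'+y$ and $x+y'$ are congruent modulo $3$ and both lie in $B^n$, so they are equal. Thus $x'-x$ and $y'-y$ are the same integer vector $d$. With $u=x-y$, the vectors $u$, $u+d=x'-y$ and $u-d=x-y'$ all have the same norm, and therefore
\[
2\|d\|_2^2=\|u+d\|_2^2+\|u-d\|_2^2-2\|u\|_2^2=0.
\]
So $S$ is corner-free, which proves the second statement. The third follows from~\eqref{eq:capacity}. The first follows from Lemma~\ref{lem:protocol}, because $\log(9/7)<0.37$.
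\end{proof}

\subsection{Chained spheres: corners over \texorpdfstring{$\FF_2$}{F2}}

Fix integers $1\le k<m$ such that
\begin{equation}\label{eq:mk}
\binom mk\ge2^{m-k}.
\end{equation}
We begin by greedily packing pieces of $2^k$ spheres into $\FF_2^m$.

\begin{lemma}\label{lem:packing}
There are centres $c_s\in\FF_2^m$ and pairwise disjoint sets $Y_s\subseteq\FF_2^m$, indexed by $s\in\FF_2^k$, such that $Y_s$ consists of $2^{m-k-1}$ points at Hamming distance exactly $k$ from $c_s$.
\end{lemma}

\begin{proof}
Choose the sets one at a time. At each step the earlier sets cover less than half of $\FF_2^m$. A sphere of radius $k$ with a uniformly random centre therefore contains at least $\frac12\binom mk\ge2^{m-k-1}$ uncovered points on average. Let $c_s$ be a centre that attains this bound, and let $Y_s$ consist of $2^{m-k-1}$ of those points.
\end{proof}

For $v\in Y_s$, let $E(v)$ be the set of $k$ coordinates in which $v$ differs from $c_s$. This depends only on $v$, because the sets $Y_s$ are disjoint. For $w\in\FF_2^m$, let $w|_{E(v)}\in\FF_2^k$ be the list of entries of $w$ in those coordinates, in order.

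\begin{theorem}[Chained spheres]\label{th:chain}
If \eqref{eq:mk} holds, then $\rc{\FF_2^{mT}}\ge2^{(2m-k-1)T-k}$ for every $T\ge1$.
\end{theorem}

\begin{proof}
Write vectors in $\FF_2^{mT}$ as $T$ blocks of length $m$. Let $S$ be the set of pairs $(x,y)$ for which there are \emph{labels} $s_1,\dots,s_{T+1}\in\FF_2^k$, with $s_1=s_{T+1}=0$, such that
\begin{equation}\label{eq:chain}
y_t\in Y_{s_t}\qquad\text{and}\qquad x_t|_{E(y_t)}=s_{t+1}\qquad(t=1,\dots,T).
\end{equation}
The labels of a point of $S$ can be read off in two ways.
\begin{enumerate}
\item[(a)] All labels are determined by $y$, by the first condition and the disjointness of the $Y_s$.
\item[(b)] The label $s_t$ is determined by the blocks of $x$ and $y$ before block $t$, by the second condition (or because $s_1=0$).
\end{enumerate}

\emph{Size.} There are $2^{k(T-1)}$ choices of labels, and by (a) different choices give different points. Given the labels, there are $2^{m-k-1}$ choices for each $y_t$, and then $2^{m-k}$ choices for each $x_t$. Hence
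\[
|S|=2^{k(T-1)}\cdot2^{(2m-2k-1)T}=2^{(2m-k-1)T-k}.
\]

\emph{No corners.} Suppose that $(x,y)$, $(x+\lambda,y)$ and $(x,y+\lambda)$ lie in $S$ with $\lambda\ne0$. Let $t$ be the first block with $\lambda_t\ne0$, and let $s_1,\dots,s_{T+1}$ be the labels of $(x,y)$.

By (a), the point $(x+\lambda,y)$ has the same labels. So $x_t$ and $x_t+\lambda_t$ both restrict to $s_{t+1}$ on $E(y_t)$, that is, $\lambda_t$ vanishes on $E(y_t)$. Adding $\lambda_t$ to $y_t$ thus flips only coordinates in which $y_t$ agrees with $c_{s_t}$. Hence $y_t+\lambda_t$ is at distance greater than $k$ from $c_{s_t}$.

By (b), the point $(x,y+\lambda)$ also has $s_t$ as its $t$th label. So $y_t+\lambda_t$ lies in $Y_{s_t}$ and is at distance exactly $k$ from $c_{s_t}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:F2}]
Put $k=\lfloor am\rfloor-1$. By Stirling's formula, $2^k\binom mk=2^{(a+h(a)+o(1))m}$ as $m\to\infty$. Since $a+h(a)>1$, we can fix $m$ so large that $k\ge1$ and \eqref{eq:mk} holds.

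For $n\ge m$, apply Theorem~\ref{th:chain} with $T=\lfloor n/m\rfloor$ and pad with zero coordinates. As $k+1\le am$, this gives
\[
\rc{\FF_2^n}\ge2^{(2-a)mT-k}\ge2^{(2-a)n-3m}.
\]
Since $m$ depends only on $a$, this is the second statement. The first follows from Lemma~\ref{lem:protocol}, and the third from~\eqref{eq:capacity}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFN}
A.~Ada, A.~Chattopadhyay, O.~Fawzi and P.~Nguyen.
The NOF multiparty communication complexity of composed functions.
\emph{Computational Complexity}, 24(3):645--694, 2015.

\bibitem{Behrend}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Nat. Acad. Sci. USA}, 32(12):331--332, 1946.

\bibitem{CFL}
A.~K. Chandra, M.~L. Furst and R.~J. Lipton.
Multi-party protocols.
In \emph{STOC 1983}, pages 94--99.

\bibitem{CFTZ}
M.~Christandl, O.~Fawzi, H.~Ta and J.~Zuiddam.
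Larger corner-free sets from combinatorial degenerations.
In \emph{ITCS 2022}, pages 48:1--48:20. Full version: arXiv:2111.08262.

\bibitem{CEG}
T.~M. Cover and A.~El Gamal.
Capacity theorems for the relay channel.
\emph{IEEE Trans. Inf. Theory}, 25(5):572--584, 1979.

\bibitem{GHN}
O.~Gossner, P.~Hern\'andez and A.~Neyman.
Online matching pennies.
Discussion Paper 316, Center for the Study of Rationality, Hebrew University of Jerusalem, 2003.

\bibitem{Green}
B.~Green.
Lower bounds for corner-free sets.
\emph{New Zealand J. Math.}, 51:1--2, 2021. arXiv:2102.11702.

\bibitem{HS}
P.~Hametner and J.~Solymosi.
Large solution-free sets via combinatorial degenerations.
arXiv:2609.13972, 2026.

\bibitem{LPS}
N.~Linial, T.~Pitassi and A.~Shraibman.
On the communication complexity of high-dimensional permutations.
In \emph{ITCS 2019}, pages 54:1--54:20.

\bibitem{LS}
N.~Linial and A.~Shraibman.
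Larger corner-free sets from better NOF Exactly-$N$ protocols.
\emph{Discrete Analysis}, 2021:19.

\bibitem{RS}
R.~L. Rivest and A.~Shamir.
How to reuse a ``write-once'' memory.
\emph{Information and Control}, 55:1--19, 1982.

\bibitem{FunSearch}
B.~Romera-Paredes et al.
Mathematical discoveries from program search with large language models.
\emph{Nature}, 625:468--475, 2024.

\bibitem{SS}
R.~Salem and D.~C. Spencer.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Nat. Acad. Sci. USA}, 28(12):561--563, 1942.

\end{thebibliography}

\end{document}
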